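\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Jm}{\hat J_{\max}}
\newcommand{\bIs}{\beta_{\mathrm{Is}}}
\newcommand{\bI}{\beta_{\mathrm{I}}}
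\newcommand{\bPo}{\beta_{\mathrm{P}}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title{Gibbs-non-Gibbs transition in the fuzzy Kac-Potts model: Sharp thresholds for interactions of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Gibbs-non-Gibbs threshold of the fuzzy Potts model on the $d$-dimensional torus for every continuous symmetric Kac interaction $J$. For $J>0$, Henning, Kraaij and K\"ulske showed that the threshold is the mean-field one and that Ising classes never destroy the Gibbs property. We prove that, with no sign condition, Ising classes destroy it exactly when some weight $w\geq0$ with $\|w\|_\infty<\beta$ makes $1$ a multiple largest eigenvalue of the kernel $\sqrt{w(u)}J(u-v)\sqrt{w(v)}$. For classes with at least three colours the threshold is the transition point of the undiluted Kac-Potts model of the smallest such class. We also treat the threshold itself. There, even for $J>0$, the answer depends on the Riemann sums of $J$.
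\end{abstract}

\noindent{\bf AMS 2000 subject classification:} 82B20, 82B26.

\smallskip
\noindent{\bf Keywords:} Fuzzy Kac-Potts model, Gibbs versus non-Gibbs, competing interactions, diluted large deviation principles, eigenvalue crossings.

\section{Introduction}

The conditional probabilities of a Gibbsian system depend continuously on the conditioning. This regularity can be lost under very simple local maps \cite{EFS93}. In mean-field and Kac models it is expressed through the convergence of single-site conditional probabilities along sequences of growing systems \cite{HK04,FHM14}. Large deviations then connect it to variational problems for the spins that the map hides.

The fuzzy Potts model is a basic example. The $q$ colours are divided into classes, and only the class of each spin is observed. H\"aggstr\"om and K\"ulske \cite{HK04} showed that in mean field the Gibbs property is lost at the critical temperature of the smallest class with at least three colours. Classes with two colours, called Ising classes, play no role. Jahnel and K\"ulske \cite{JK17} obtained the same threshold for Kac interactions $J\geq0$ when there are no low temperature Ising classes. Henning, Kraaij and K\"ulske \cite{HKK19} removed this restriction for $J>0$.

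The sign of $J$ is essential in both Kac papers. It is used to compare a profile with a flat one, a magnetization with its absolute value, and two magnetizations with their maximum. These comparisons fail for competing interactions, whose equilibrium states can be spatially modulated \cite{EE83}. We answer the following question.

\smallskip
{\em For an interaction of arbitrary sign, at which temperature does the fuzzy Kac-Potts model lose the Gibbs property?}
\smallskip

Theorem \ref{thm:main} shows that there is always a single sharp threshold, and identifies it. For Ising classes, the non-convex variational problem turns out to be governed by a linear one: uniqueness of minimizers up to sign breaks down exactly when dilution can make the two largest eigenvalues of the interaction meet in the ordered regime. This can happen for analytic interactions whose equilibrium phases are those of the mean-field model. For larger classes the threshold is the equilibrium transition point. This is so even if that transition is continuous, because an arbitrarily weak dilution makes it discontinuous.

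Several ideas in the proofs are borrowed. We use convexity in the square of the unknown, as in \cite{BBL81}, and a vector-valued relaxation from low-rank semidefinite programming \cite{BM03,JBAS10}. We adapt to minimizers the sign-change test of Longuet-Higgins \cite{LH75} for eigenvalue crossings. The relation between linear instability, cubic terms and discontinuous transitions is known for McKean-Vlasov free energies \cite{CP10,CGPS20}.

Section \ref{sec:results} introduces the model, recalls the earlier result, and states our theorems together with the propositions on which they rest. Section \ref{sec:proofs} contains the proofs. Two appendices supply a lemma on generic ground states and a bound of Laplace type.

\section{Model and main results}\label{sec:results}

\subsection{The Kac-Potts model}

Let $\bT^d=\bR^d/\bZ^d$, $\Delta_n^d=\bZ^d/n\bZ^d$ and $\bT^d_n=\Delta^d_n/n$. Throughout, $J:\bT^d\to\bR$ is continuous and $J(-u)=J(u)$. We assume nothing else about $J$. The $q$-state Kac-Potts model (KPM) at inverse temperature $\beta\in[0,\infty)$ is the probability measure
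\[
\mu_n(\sigma)\propto\exp\Big\{\frac{\beta}{n^d}\sum_{x,y\in\Delta_n^d}J\Big(\frac{x-y}{n}\Big)1_{\sigma(x)=\sigma(y)}\Big\},\qquad\sigma\in\{1,\dots,q\}^{\Delta_n^d}.
\]
The case $\beta=0$ is trivial, and we take $\beta>0$.

We write $|A|$ for the Lebesgue measure of $A\subseteq\bT^d$ and $\ip{\cdot}{\cdot}$ for the $L^2$ product of scalar or vector-valued functions. The operator $\cJ f=J*f$ is compact and self-adjoint. Its eigenvalues are the Fourier coefficients $\hat J(k)$, $k\in\bZ^d$, and we put $\Jm=\sup_k\hat J(k)\geq0$. By convention $1/0=\infty$.

Let $\cB_r$ be the set of \emph{profiles}, that is, measurable maps from $\bT^d$ to the probability vectors on $\{1,\dots,r\}$. Let $e_a$ be the unit vectors, $\eq$ the equidistribution, and $S(p)=\sum_ap[a]\log(rp[a])$. For $r\geq3$, the mean-field critical value in this normalization is $\beta_c(r)=\frac{r-1}{r-2}\log(r-1)<r/2$. By \cite{EW90}, every probability vector $p$ satisfies
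\begin{equation}\label{eq:EW}
S(p)\geq\beta_c(r)\,|p-\eq|^2,
\end{equation}
with equality exactly at $\eq$ and at the permutations of $p^*=\big(\frac{r-1}{r},\frac1{r(r-1)},\dots,\frac1{r(r-1)}\big)$.

\subsection{Sequential Gibbsianness for the fuzzy Kac-Potts model}

Partition the $q$ colours into $s$ classes of sizes $r_1,\dots,r_s$, where $1<s<q$. The \emph{fuzzy KPM} is the image of $\mu_n$ under the map that replaces each colour by its class. If some class has at least three colours, let $r_*=\min\{r_i:r_i\geq3\}$.

For $\Lambda_n\subseteq\Delta_n^d$ we write $\Lambda_n\Rightarrow\rho$ if $n^{-d}\sum_{x\in\Lambda_n}\delta_{x/n}$ converges weakly to the measure with density $\rho$. A \emph{conditioning} at $u\in\bT_n^d$ is a partition $\nu=(\Lambda^1,\dots,\Lambda^s)$ of $\Delta_n^d\setminus\{nu\}$. Let $\gamma_n^u(i\,|\,\nu)$ be the probability that the spin at $nu$ is in class $i$, given that for each $l$ the spins in $\Lambda^l$ are in class $l$. We write $\nu_n\to\rho\in\cB_s$ if $\Lambda^l_n\Rightarrow\rho[l]$ for all $l$.

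\begin{definition}[\cite{HKK19}]
The fuzzy KPM is \emph{sequentially Gibbs} if for all $u\in\bT^d$ and $\rho\in\cB_s$ there is $\gamma^u(\cdot\,|\,\rho)$ such that $\gamma_n^{u_n}(\cdot\,|\,\nu_n)\to\gamma^u(\cdot\,|\,\rho)$ whenever $u_n\to u$ and $\nu_n\to\rho$.
\end{definition}

Every profile is a limit of conditionings. Hence the convergence then also holds along subsequences, and a diagonal argument shows that $\gamma^u(\cdot\,|\,\rho)$ is continuous in $(u,\rho)$ for the weak topology.

\begin{theorem}[\cite{JK17,HKK19}]\label{thm:old}
Let $J>0$ and $\int J=1$. If all $r_i\leq2$, the fuzzy KPM is sequentially Gibbs for all $\beta$. Otherwise it is sequentially Gibbs for $\beta<\beta_c(r_*)$ and not for $\beta>\beta_c(r_*)$.
\end{theorem}

The case $\beta=\beta_c(r_*)$ is discussed in Remark \ref{rem:endpoint}. For general $J$ we need two quantities.

\begin{definition}
A \emph{weight} is a non-negative $w\in L^\infty(\bT^d)$. Put
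\[
K_w=\sqrt w\,\cJ\sqrt w,\qquad\lambda(w)=\sup\spec K_w,\qquad V(w)=\{v\in C(\bT^d):v=\cJ(wv)\}.
\]
The map $v\mapsto\sqrt w\,v$ identifies $V(w)$ with $\ker(1-K_w)$. We call $w$ \emph{critical} if $\lambda(w)=1$, and \emph{degenerate} if in addition $\dim V(w)\geq2$. With $\inf\emptyset=\infty$, and for $r\geq3$, set
\begin{align*}
\bIs(J)&=\inf\{\|w\|_\infty:w\text{ is degenerate}\},\\
\beta_c(r,J)&=\sup\Big\{b\geq0:\int S(\alpha)\geq b\,\ip{\alpha-\eq}{\cJ(\alpha-\eq)}\text{ for all }\alpha\in\cB_r\Big\}.
\end{align*}
\end{definition}

Thus $\beta_c(r,J)$ is the point at which $\eq$ stops minimizing the free energy of the $r$-state KPM.

\begin{theorem}\label{thm:main}
Let $J$ be any continuous symmetric interaction. Put $\bI=\bIs(J)$ if some $r_i=2$, and $\bI=\infty$ otherwise. Put $\bPo=\beta_c(r_*,J)$ if some $r_i\geq3$, and $\bPo=\infty$ otherwise.
\begin{enumerate}[(a)]
\item If $\beta\leq\bI$ and $\beta<\bPo$, the fuzzy KPM is sequentially Gibbs.
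\item If $\beta>\bI$ or $\beta>\bPo$, the fuzzy KPM is not sequentially Gibbs.
\end{enumerate}
\end{theorem}

The one remaining case, $\beta=\bPo\leq\bI$, is the subject of Theorem \ref{thm:endpoint}. The thresholds can often be evaluated. Below, $u^{(1)}$ is the first coordinate of $u$.

\begin{proposition}\label{prop:values}
\begin{enumerate}[(a)]
\item We have $\beta_c(r)/\Jm\leq\beta_c(r,J)\leq r/(2\Jm)$, with equality on the left if $\hat J(0)=\Jm$. If $\Jm>0$, then $\beta_c(r,J)$ is strictly increasing in $r\geq3$.
\item We have $\bIs(J)\geq1/\sup_{k\neq0}\hat J(k)$, with equality if this supremum is $\Jm$.
\item If $J>0$ a.e., then $\bIs(J)=\infty$. If $J(0)>0>\min J$, then $\bIs(J)<\infty$.
\item Let $J(u)=1+2a\cos(2\pi u^{(1)})$. Then $\bIs(J)=\infty$ for $a\leq\frac12$, and $\bIs(J)=1/a$ for $a\geq1$. For $\frac12<a<1$ we have $\bIs(J)=1/c_a$, where $c_a\in(0,1)$ solves
\[
\frac{\sin(\pi c_a)}{\pi c_a}=\frac{1-a}{a}.
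\]
\end{enumerate}
\end{proposition}

Parts (a) and (c) recover Theorem \ref{thm:old}. By (a) and (b), its conclusion also holds whenever $\hat J(0)=1$ and $\hat J(k)\leq0$ for all $k\neq0$, whatever the sign of $J$. In (d) with $a$ slightly below $1$, the equilibrium transition points are the mean-field ones, but $\bIs(J)<\beta_c(3)$. An Ising class is then the first to destroy the Gibbs property.

\subsection{A representation of the kernels and the diluted variational problem}

Fix $r\geq1$ and $\Lambda\subseteq\Delta_n^d$. Let $\bP$ and $\bE$ refer to independent uniform colours $\sigma(x)\in\{1,\dots,r\}$, and put $\xi_x=e_{\sigma(x)}-\eq$. Define
\[
E_\Lambda=\frac\beta{n^d}\sum_{x,y\in\Lambda}J\Big(\frac{x-y}n\Big)\xi_x\cdot\xi_y,\qquad h_\Lambda(u)=\frac{2\beta}{n^d}\sum_{y\in\Lambda}J\Big(u-\frac yn\Big)\xi_y .
\]
Let $Z_r(\Lambda)=\bE\,e^{E_\Lambda}$, and let $\mu_{\Lambda,r}$ have density $e^{E_\Lambda}/Z_r(\Lambda)$ with respect to $\bP$. Finally, put
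\[
L(h)=\log\Big(\frac1r\sum_{a=1}^re^{h[a]}\Big),\qquad W_r(u,\Lambda)=\int e^{L(h_\Lambda(u))}\,\dd\mu_{\Lambda,r}.
\]
If the coordinates of $h$ sum to zero, then $L(h)\geq0$, with equality only for $h=0$. Summing over the colour at a site $x\notin\Lambda$ gives
\begin{equation}\label{eq:addsite}
Z_r(\Lambda\cup\{x\})=e^{\beta n^{-d}J(0)(1-1/r)}\,W_r(x/n,\Lambda)\,Z_r(\Lambda).
\end{equation}
Spins in different classes do not interact, and within a class of size $r$ we have $1_{\sigma(x)=\sigma(y)}=\xi_x\cdot\xi_y+1/r$. So \eqref{eq:addsite} yields the representation of \cite[Proposition 2.4]{JK17} in the form
\begin{equation}\label{eq:kernel}
\gamma_n^u(i\,|\,\nu)\propto r_i\exp\Big\{\frac{2\beta}{r_in^d}\sum_{y\in\Lambda^i}J\Big(u-\frac yn\Big)\Big\}\,W_{r_i}(u,\Lambda^i).
\end{equation}

For a weight $w$ and $\alpha=\eq+g\in\cB_r$, put
\[
F_w(\alpha)=\int wS(\alpha)-\ip{wg}{\cJ(wg)},\qquad P_r(w)=-\min_{\cB_r}F_w\geq0 .
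\]
The \emph{field} of $\alpha$ is the continuous function $h=2\cJ(wg)$. Let $\cH_r(w)$ be the set of fields of the minimizers of $F_w$.

\begin{proposition}[cf.\ Proposition 2.5 in \cite{JK17}]\label{prop:LDP}
Let $\Lambda_n\Rightarrow\rho$ and $w=\beta\rho$. Then $n^{-d}\log Z_r(\Lambda_n)\to P_r(w)/\beta$. Under $\mu_{\Lambda_n,r}$, the measure $\pi_n=n^{-d}\sum_{x\in\Lambda_n}e_{\sigma(x)}\delta_{x/n}$ concentrates on the densities $\rho\alpha$ with $\alpha$ a minimizer of $F_w$. In particular, the uniform distance from $h_{\Lambda_n}$ to $\cH_r(w)$ tends to zero in probability.
\end{proposition}

This is trivial for $\rho=0$. Otherwise, the cited proposition at inverse temperature zero says that under $\bP$ the measures $\pi_n$ satisfy a large deviation principle at speed $n^d$. The rate is $\int\rho S(\alpha)$ at densities $\rho\alpha$ with $\alpha\in\cB_r$, and is infinite elsewhere. Since $n^{-d}E_{\Lambda_n}$ and $h_{\Lambda_n}$ are bounded continuous functions of $\pi_n$, Varadhan's lemma gives the claim for $J$ of any sign.

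\subsection{Minimizers and the limiting form of the kernels}

We call a weight \emph{interior} if $0<\essinf w\leq\|w\|_\infty<\beta$. The first proposition shows that discontinuities in different classes cannot cancel in \eqref{eq:kernel}.

\begin{proposition}\label{prop:necessary}
Suppose that the fuzzy KPM is sequentially Gibbs. Let $r$ be one of the class sizes, and let $w$ be a weight with $\|w\|_\infty<\beta$.
\begin{enumerate}[(a)]
\item If $\Lambda_n\Rightarrow w/\beta$, $u_n\to u$ and $nu_n\in\Delta_n^d\setminus\Lambda_n$, then
\[
\log W_r(u_n,\Lambda_n)\to\max_{h\in\cH_r(w)}L(h(u)).
\]
\item If $w$ is interior, the function $L\circ h$ is the same for all $h\in\cH_r(w)$.
\end{enumerate}
\end{proposition}

For $r=2$ we identify a field $(h,-h)$ with the scalar function $h$, so that $L(h)=\log\cosh h$. Two weights $w_1,w_2$ are \emph{separated} if they vanish outside disjoint compact sets $C_1,C_2$ such that $J=0$ in a neighbourhood of $C_1-C_2$. The variational problem then splits, and
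\begin{equation}\label{eq:split}
\cH_2(w_1+w_2)=\cH_2(w_1)+\cH_2(w_2).
\end{equation}
Our main technical result is the following.

\begin{proposition}\label{prop:Ising}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\beta\leq\bIs(J)$.
\item No degenerate weight $\omega$ satisfies $\omega<\beta$ a.e.
\item For every weight $w\leq\beta$ there is $h_w$, possibly zero, with $\cH_2(w)=\{h_w,-h_w\}$.
\item Both of the following hold.
\begin{itemize}
\item[(U1)] If $w$ is interior, then $|h|$ is the same for all $h\in\cH_2(w)$.
\item[(U2)] If $w_1,w_2$ are separated, $\|w_i\|_\infty<\beta$ and $h_i\in\cH_2(w_i)$, then $h_1h_2\equiv0$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:Potts}
Let $r\geq3$.
\begin{enumerate}[(a)]
\item Let $w\leq\beta\leq\beta_c(r,J)$ and $h\in\cH_r(w)$. Then $h\in\cH_r(\beta)$, and $w=\beta$ a.e.\ on $\{h\neq0\}$. In particular, $\cH_r(w)=\{0\}$ if $\|w\|_\infty<\beta_c(r,J)$.
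\item If $\beta>\beta_c(r,J)$, there is an interior weight $w$ such that $\cH_r(w)$ contains both $0$ and a non-zero field.
\end{enumerate}
\end{proposition}

The formula of \cite{HKK19} for the limiting kernel extends to our setting.

\begin{theorem}\label{thm:kernel}
In case (a) of Theorem \ref{thm:main},
\[
\gamma^u(i\,|\,\rho)\propto r_i\exp\big\{2\beta r_i^{-1}(J*\rho[i])(u)\big\}D_i(u),
\]
where $D_i=\cosh h_{\beta\rho[i]}$ if $r_i=2$, and $D_i=1$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:endpoint}
Let $\beta=\bPo\leq\bI$ and $r=r_*$.
\begin{enumerate}[(a)]
\item The fuzzy KPM is sequentially Gibbs if and only if, for every sequence $\Lambda_n\subseteq\Delta_n^d$,
\begin{equation}\label{eq:disorder}
\|h_{\Lambda_n}\|_\infty\to0\quad\text{in }\mu_{\Lambda_n,r}\text{-probability}.
\end{equation}
This holds if the transition is continuous, that is, if $\cH_r(\beta)=\{0\}$.
\item If $2\beta\Jm<r$, it suffices to check \eqref{eq:disorder} for $\Lambda_n=\Delta_n^d$.
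\item If $\hat J(0)=\Jm$, in particular if $J\geq0$, the fuzzy KPM is sequentially Gibbs if and only if
\[
R_n:=\sum_{x\in\Delta_n^d}J(x/n)-n^d\int J\ \longrightarrow\ -\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:endpoint}
The theorems of \cite{JK17,HKK19} count $\beta=\beta_c(r_*)$ as non-Gibbs. Part (c) confirms this for smooth $J$, where $R_n\to0$, but shows that some proviso is needed. The positive interaction $J(u)=\frac56+u^{(1)}(1-u^{(1)})$, $u^{(1)}\in[0,1]$, has $\int J=1$ and $R_n=-n^{d-2}/6$. For $d\geq3$ it therefore gives a sequentially Gibbs model at $\beta_c(r_*)$. For a discontinuous transition with $\hat J(0)<\Jm$, we do not reduce (a) and (b) to an explicit condition on $J$.
\end{remark}

\section{Proofs of main results}\label{sec:proofs}

We first deduce Theorems \ref{thm:main} and \ref{thm:kernel} from the propositions. These are proved in Sections \ref{sec:necessary} to \ref{sec:values}. Theorem \ref{thm:endpoint} is proved last.

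\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:kernel}}

Let $\beta\leq\bI$ and $\beta<\bPo$, and let $w\leq\beta$. For a class of size two, $\cH_2(w)=\{\pm h_w\}$ by Proposition \ref{prop:Ising}. For a class of size $r\geq3$, $\cH_r(w)=\{0\}$ by Propositions \ref{prop:values}(a) and \ref{prop:Potts}(a). The same is trivially true for $r=1$. If $\nu_n\to\rho$ and $u_n\to u$, Proposition \ref{prop:LDP} thus gives $W_{r_i}(u_n,\Lambda_n^i)\to D_i(u)$. By \eqref{eq:kernel}, this proves Theorem \ref{thm:main}(a) and Theorem \ref{thm:kernel}.

Conversely, suppose that the model is sequentially Gibbs. Propositions \ref{prop:necessary}(b) and \ref{prop:Potts}(b) give $\beta\leq\bPo$. If there is an Ising class, Proposition \ref{prop:necessary}(b) also gives (U1). It remains to prove (U2), since then $\beta\leq\bI$ by Proposition \ref{prop:Ising}.

Let $w_1,w_2$ be as in (U2), let $u_n\to u$, and put $a_i=\max\{|h(u)|:h\in\cH_2(w_i)\}$. Choose $\Lambda_n^i\Rightarrow w_i/\beta$ avoiding $nu_n$, with $\Lambda^i_n/n$ in so small a neighbourhood of $C_i$ that the two sets are disjoint and do not interact. Their spins are then independent, and each family is symmetric under exchange of the two colours. Hence
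\[
W_2(u_n,\Lambda_n^1\cup\Lambda_n^2)=W_2(u_n,\Lambda_n^1)\,W_2(u_n,\Lambda_n^2).
\]
By Proposition \ref{prop:necessary}(a) and \eqref{eq:split}, the limit of this identity is $\cosh(a_1+a_2)=\cosh a_1\cosh a_2$. So $a_1a_2=0$. \qed

\subsection{Proof of Proposition \ref{prop:necessary}}\label{sec:necessary}

We write $w_j\to w$ if the weights are uniformly bounded and converge in $L^1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item $F_w$ has a minimizer. A minimizer with field $h$ equals $\nabla L(h)$ a.e.\ on $\{w>0\}$. In particular, $0\in\cH_r(w)$ if and only if $P_r(w)=0$.
\item If $w_j\to w$ and $h_j\in\cH_r(w_j)$, a subsequence of $(h_j)$ converges uniformly to an element of $\cH_r(w)$.
\item If $w_j\to w$ and $0\neq v_j\in V(w_j)$, a subsequence of $(v_j/\|v_j\|_\infty)$ converges uniformly to an element of $V(w)$.
\item For $h\in\cH_r(w)$ and any weight $w'$,
\[
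P_r(w')\geq P_r(w)+\int(w'-w)L(h)-\|J\|_\infty\|w'-w\|_1^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\cB_r$ is weakly compact in $L^2$. The entropy is weakly lower semicontinuous and the quadratic term is weakly continuous, so a minimizer $\alpha$ exists. For $\alpha'\in\cB_r$, convexity of $S$ gives
\[
0\leq F_w((1-t)\alpha+t\alpha')-F_w(\alpha)\leq t\int w\big[S(\alpha')-S(\alpha)-h\cdot(\alpha'-\alpha)\big]+O(t^2).
\]
So $\alpha$ minimizes $\alpha'\mapsto\int w[S(\alpha')-h\cdot\alpha']$. The unique pointwise minimizer is $\nabla L(h)$.

(b), (c) The functions in question are bounded and equicontinuous, because $J$ is uniformly continuous. Pass to a uniformly convergent subsequence. In (c) the equation passes to the limit. In (b) the minimizers $\nabla L(h_j)$ converge uniformly, and $F_{w_j}\to F_w$ uniformly on $\cB_r$. Their limit is thus a minimizer, with field $\lim h_j$.

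(d) Evaluate $F_{w'}$ at $\alpha=\nabla L(h)$, and use $(\alpha-\eq)\cdot h-S(\alpha)=L(h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necessary}]
Let $r'$ be the size of a second class. We use only conditionings in which all further classes are empty. For $x\notin\Lambda$ put
\[
\Gamma_n(x,\Lambda)=\log W_r(x/n,\Lambda)-\log W_{r'}(x/n,\Lambda^c\setminus\{x\}).
\]
The kernels \eqref{eq:kernel} are bounded away from zero. The Gibbs property therefore gives a continuous function $\Gamma$ such that
\begin{equation}\label{eq:Gamma}
\Gamma_n(x_n,\Lambda_n)\to\Gamma(u,\beta\rho)\quad\text{whenever }x_n/n\to u\text{ and }\Lambda_n\Rightarrow\rho,
\end{equation}
also along subsequences. By compactness of $\bT^d$, for each $\varepsilon>0$ we have $|\Gamma_n(x,\Lambda)-\Gamma(x/n,w)|\leq\varepsilon$ for all $x\notin\Lambda$, provided $n$ is large and $n^{-d}\sum_{y\in\Lambda}\delta_{y/n}$ lies in a suitable weak neighbourhood of $w/\beta$.

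Let $\phi\geq0$ be continuous and $t>0$ small. Choose $\Lambda_n'\subseteq\Lambda_n''$ with limits $w/\beta$ and $(w+t\phi)/\beta$, and pass from the first set to the second one site at a time. By \eqref{eq:addsite}, adding $x$ to $\Lambda$ changes $\log Z_r(\Lambda)+\log Z_{r'}(\Lambda^c)$ by $\Gamma_n(x,\Lambda)+O(n^{-d})$. For small $t$ and large $n$, all intermediate sets lie in the neighbourhood above. Summing and using Proposition \ref{prop:LDP}, we find that $\Pi(w)=P_r(w)+P_{r'}(\beta-w)$ satisfies
\begin{equation}\label{eq:Pi}
\Pi(w+t\phi)-\Pi(w)=t\int\phi\,\Gamma(\cdot,w)+o(t).
\end{equation}
Compare this with Lemma \ref{lem:basic}(d). Since $\phi\geq0$ is arbitrary,
\begin{equation}\label{eq:Gammalower}
\Gamma(u,w)\geq L(h(u))-L(h'(u))\quad\text{for all }u,\ h\in\cH_r(w),\ h'\in\cH_{r'}(\beta-w).
\end{equation}
Along the sequence in (a), Proposition \ref{prop:LDP} gives
\[
\limsup\log W_r\leq\max_hL(h(u)),\qquad\liminf\log W_{r'}\geq\min_{h'}L(h'(u)).
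\]
The second bound, \eqref{eq:Gamma} and \eqref{eq:Gammalower} give $\liminf\log W_r\geq\max_hL(h(u))$. This proves (a).

If $w$ is interior, we can also remove sites, and \eqref{eq:Pi} holds for $t<0$ as well. Then \eqref{eq:Gammalower} is an equality for all $h$ and $h'$, which proves (b).
\end{proof}

\subsection{Uniqueness of minimizers for Ising classes}

Let $r=2$ and $m=\alpha[1]-\alpha[2]$. Then
\[
F_w(m)=\int wI(m)-\tfrac12\ip{wm}{\cJ(wm)},\qquad I(m)=\sum_{j\geq1}\frac{m^{2j}}{2j(2j-1)}.
\]
The field is $h=\cJ(wm)$, and minimizers can be taken to satisfy $m=\tanh h$ everywhere. Put $\tau(t)=t/\tanh t$ and $\tau(0)=1$. This function is even, exceeds $1$ for $t\neq0$, and satisfies $\tau(t)=1+t^2/3+O(t^4)$. The stationarity equation reads
\begin{equation}\label{eq:stat}
h\in V(w/\tau(h))\qquad\text{for }h\in\cH_2(w).
\end{equation}
If $\lambda(\omega)\leq1$ and $B$ is measurable, then $\lambda(\omega1_B)\leq1$ and
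\begin{equation}\label{eq:restrict}
V(\omega1_B)=\{v\in V(\omega):\omega v=0\text{ a.e.\ outside }B\}.
\end{equation}
Indeed, $K_{\omega1_B}$ is a compression of $K_\omega$, and the quadratic form of $1-K_\omega\geq0$ vanishes only on its kernel.

\begin{lemma}\label{lem:certificate}
Let $\lambda(\omega)\leq1$, $h\in V(\omega)$ and $w=\omega\tau(h)$. Then for every $m$,
\[
F_w(m)-F_w(\tanh h)\geq\frac1{12}\int w\,(m^2-\tanh^2h)^2 .
\]
In particular, $h\in\cH_2(w)$ and $\cH_2(\omega)=\{0\}$.
\end{lemma}

\begin{proof}
The function $y\mapsto I(\sqrt y)$ has second derivative at least $1/6$, and derivative $\tau(h)/2$ at $y=\tanh^2h$. So the left side minus the right side is at least $\frac12(Q(m)-Q(\tanh h))$, where
\[
Q(m)=\int w\tau(h)m^2-\ip{wm}{\cJ(wm)}=\ip{\varphi}{(1-K_\omega)\varphi},\qquad\varphi=\sqrt\omega\,\tau(h)m .
\]
We have $Q\geq0$. For $m=\tanh h$ we have $\varphi=\sqrt\omega\,h$, so $Q=0$, and the field is $\cJ(\omega h)=h$. The last assertion is the case $h=0$.
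\end{proof}

\begin{lemma}\label{lem:unique}
In Proposition \ref{prop:Ising}, (ii) implies (iii).
\end{lemma}

\begin{proof}
Let $N$ exceed the number of $k\in\bZ^d$ with $\beta\hat J(k)\geq1$. If $\omega\leq\beta$ and $0\neq v\in V(\omega)$, then $f=\omega v\neq0$ satisfies $\beta\ip f{\cJ f}=\beta\int\omega v^2\geq\|f\|_2^2$. So the Fourier coefficients of $f$ at these $k$ cannot all vanish. It follows that $\dim V(\omega)<N$.

Given $w\leq\beta$, minimize
\[
\int wI(|\mathbf m|)-\tfrac12\ip{w\mathbf m}{\cJ(w\mathbf m)}
\]
over functions $\mathbf m$ with values in the unit ball of $\bR^N$. As in Lemma \ref{lem:basic}(a), there is a minimizer, and we can take $\mathbf m=\mathbf h/\tau(|\mathbf h|)$ with $\mathbf h=\cJ(w\mathbf m)$. The $N$ components of $\mathbf h$ lie in $V(\omega)$, where $\omega=w/\tau(|\mathbf h|)$. They are therefore linearly dependent. After a rotation of $\bR^N$, the last components of $\mathbf h$ and $\mathbf m$ vanish.

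Since $\sup|\mathbf m|<1$, we may replace the last component of $\mathbf m$ by $t\psi$, with $\psi$ bounded and $t$ small. Minimality at order $t^2$ gives
\[
\int w\tau(|\mathbf h|)\psi^2\geq\ip{w\psi}{\cJ(w\psi)}.
\]
With $\varphi=\sqrt\omega\,\tau(|\mathbf h|)\psi$, this says that $\lambda(\omega)\leq1$.

The weight $\omega'=\omega1_{\{\mathbf h\neq0\}}$ is less than $\beta$ a.e. By \eqref{eq:restrict}, $\lambda(\omega')\leq1$ and $V(\omega')$ contains the components of $\mathbf h$. By (ii), $\dim V(\omega')\leq1$. Thus $\mathbf h$ is a fixed unit vector times a scalar function $h\in V(\omega')$, and $w=\omega\tau(h)$.

By Lemma \ref{lem:certificate}, $\pm h\in\cH_2(w)$, and every $h'\in\cH_2(w)$ satisfies $|h'|=|h|$ a.e.\ on $\{w>0\}$. Hence $w\tanh h'=\omega'h'$, so $h'\in V(\omega')$. If $h=0$, then $\omega'=0$ and $h'=0$. Otherwise $h'$ is a multiple of $h$, and so $h'=\pm h$.
\end{proof}

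\subsection{Degenerate weights, proof of Proposition \ref{prop:Ising}}

A \emph{disjoint pair} for $\omega$ consists of two non-zero $v,v'\in V(\omega)$ with $\omega vv'=0$ a.e. Such functions are linearly independent. A set $A$ is \emph{supercritical} if $\lambda(\beta1_A)>1$. Two sets $A,B$ \emph{do not interact} if $J(x-y)=0$ for a.e.\ $(x,y)\in A\times B$. We prove that (iv) implies (ii) in three steps.

\begin{lemma}\label{lem:loop}
Under (U1), every degenerate weight $\omega$ with $\omega<\beta$ a.e.\ has a disjoint pair.
\end{lemma}

\begin{proof}
Suppose that $\omega$ has none. We construct a contractible loop of weights along which the minimizer changes sign.

Take independent $v',v''\in V(\omega)$ and put $v_\theta=v'\cos\theta+v''\sin\theta$ for $\theta\in[0,\pi]$. For small $\varepsilon>0$ and $t\in[0,1]$ set
\[
\bar w_\theta=\omega\tau(\varepsilon v_\theta),\qquad w_\theta=\max\{\varepsilon^3,\min\{\bar w_\theta,\beta-\varepsilon^3\}\},\qquad w_{\theta,t}=(1-t)w_\theta+tw_0 .
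\]
The weights $w_{\theta,t}$ are interior, and $w_\pi=w_0$. For a constant $C$ we have $|w_\theta-\bar w_\theta|\leq\varepsilon^3+C\varepsilon^21_{\{\omega>\beta-C\varepsilon^2\}}$. Since $\omega<\beta$ a.e., uniformly in the parameters,
\begin{equation}\label{eq:clip}
\|w_\theta-\bar w_\theta\|_1=o(\varepsilon^2),\qquad\|w_{\theta,t}-\omega\|_\infty=O(\varepsilon^2).
\end{equation}
As $\cH_2(\omega)=\{0\}$, Lemma \ref{lem:basic}(b) shows that the fields in $\cH_2(w_{\theta,t})$ tend uniformly to zero with $\varepsilon$. We prove three claims, each uniformly in the parameters.

\smallskip
\emph{Claim 1: for small $\varepsilon$, $0\notin\cH_2(w_{\theta,t})$.} Write $w=w_{\theta,t}=\omega+\delta$. In $L^1$ we have $\delta=\frac{\varepsilon^2}3\omega((1-t)v_\theta^2+tv_0^2)+o(\varepsilon^2)$. For $v\in V(\omega)$,
\[
\ip{wv}{\cJ(wv)}-\int wv^2=\int\delta v^2+\ip{\delta v}{\cJ(\delta v)}.
\]
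Take $v=v_\theta$ if $t\leq\frac12$, and $v=v_0$ otherwise. The right side is then positive for small $\varepsilon$, because $\min_\theta\int\omega v_\theta^4>0$. So $F_w$ is negative at a small multiple of $v$.

\smallskip
\emph{Claim 2: for small $\varepsilon$, $\cH_2(w_{\theta,t})$ is a single pair $\pm h$.} Otherwise, along a sequence $\varepsilon\to0$, some $\cH_2(w_{\theta,t})$ contains $h$ and $h'\neq\pm h$. By (U1), $|h|=|h'|$. By \eqref{eq:stat}, $h+h'$ and $h-h'$ are non-zero elements of $V(w_{\theta,t}/\tau(h))$, and their product vanishes. Since $w_{\theta,t}/\tau(h)\to\omega$, Lemma \ref{lem:basic}(c) produces a disjoint pair for $\omega$.

\smallskip
\emph{Claim 3: if $h\in\cH_2(w_\theta)$, then $\min_\pm\|h/\varepsilon\pm v_\theta\|_\infty\to0$.} Put $m=\tanh h$, $m_\theta=\tanh(\varepsilon v_\theta)$ and $a=\max\{\|h\|_\infty,\varepsilon\}$. We have $F_{w_\theta}(m)\leq F_{w_\theta}(m_\theta)$. Replacing $w_\theta$ by $\bar w_\theta$ changes each side by $O(a^2\|w_\theta-\bar w_\theta\|_1)$. So Lemma \ref{lem:certificate} and \eqref{eq:clip} give
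\[
\int\omega\,(m^2-m_\theta^2)^2=o(a^4).
\]
By \eqref{eq:stat} and Lemma \ref{lem:basic}(c), every sequence with $\varepsilon\to0$ has a subsequence along which $h/a\to v\in V(\omega)$ uniformly, $\varepsilon/a\to c$ and $\theta\to\theta_*$. In the limit, $\omega(v-cv_{\theta_*})(v+cv_{\theta_*})=0$ a.e. There is no disjoint pair, so $v=\pm cv_{\theta_*}$. As $\max\{\|v\|_\infty,c\}=1$, we get $c>0$ and $h/\varepsilon\to\pm v_{\theta_*}$.

\smallskip
Fix a small $\varepsilon$. By Claims 1 and 2 and Lemma \ref{lem:basic}(b), $(\theta,t)\mapsto\cH_2(w_{\theta,t})$ is a continuous map from a rectangle into $(C(\bT^d)\setminus\{0\})/\pm$. It lifts to a continuous choice $h_{\theta,t}$. On the three sides $\theta=0$, $t=1$ and $\theta=\pi$ the weight is $w_0$, so $h_{\pi,0}=h_{0,0}$. On the fourth side, Claim 3 shows that $h_{\theta,0}/\varepsilon$ is close to $\pm v_\theta$, and by continuity the sign does not depend on $\theta$. Since $v_\pi=-v_0$, this is a contradiction.
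\end{proof}

The next two steps use the ground states of Appendix \ref{app:ground}.

\begin{lemma}\label{lem:decouple}
Suppose that there are degenerate weights $\omega$ with $\omega<\beta$ a.e., and that each of them has a disjoint pair. Then there are two supercritical sets that do not interact.
\end{lemma}

\begin{proof}
Fix such an $\omega$. Choose a disjoint pair $v,v'$ for which $\dim V(\omega1_B)$ is minimal, where $B=\{\omega v\neq0\}$. Then $V(\omega1_B)=\bR v$. Otherwise $\omega1_B$ would be degenerate, and by \eqref{eq:restrict} a disjoint pair for it would be a disjoint pair for $\omega$ with a smaller dimension.

Put $A=\{\omega v'\neq0\}$. Then $v=0$ a.e.\ on $A$. The set $B$ is supercritical, since $\beta\ip{\omega v}{\cJ(\omega v)}=\beta\int\omega v^2>\|\omega v\|_2^2$. The same holds for $A$.

On $L^2(B)$, the operator $D=1-K_{\omega1_B}\geq0$ has kernel $\bR\sqrt\omega\,v$. Let $D^{-1}$ be its bounded inverse on the orthogonal complement. The operator $G=\sqrt\omega\,1_B\cJ$ maps $L^2(A)$ into this complement, because $\ip{\sqrt\omega\,v}{Gf}=\ip vf=0$. Define the Schur complement
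\[
K=1_A\cJ1_A+G^*D^{-1}G\qquad\text{on }L^2(A).
\]
It is compact and self-adjoint, and $\sup\spec K>1/\beta$.

Let $f$ be any ground state of $K$ with a potential $b$ such that $\essinf b>1/\beta$. Put $\omega'=1_A/b+\omega1_B$. For $\varphi=\sqrt b\,f'+\varphi_B$ with $f'\in L^2(A)$ and $\varphi_B\in L^2(B)$, completing the square gives
\[
\ip\varphi{(1-K_{\omega'})\varphi}=\ip{f'}{(b-K)f'}+\big\|D^{1/2}(\varphi_B-D^{-1}Gf')\big\|_2^2 .
\]
Thus $\omega'$ is degenerate, $\dim V(\omega')=2$ and $v\in V(\omega')$. Moreover, for $\tilde v\in V(\omega')\setminus\bR v$, the function $1_A\omega'\tilde v$ is a non-zero multiple of $f$.

Since $\omega'<\beta$ a.e., it has a disjoint pair $v_1,v_2$. Write $v=c_1v_1+c_2v_2$. On $A$ we have $v=0$ and $v_1v_2=0$, hence $c_1v_1=c_2v_2=0$. The functions $v_1,v_2$ cannot both vanish on $A$, so we may assume $c_2=0$. Then $v_1$ is a multiple of $v$, and $v_2=0$ a.e.\ on $B$. Therefore $\omega'v_2$ is a non-zero multiple of $f$, and $v_2=\cJ(\omega'v_2)$ gives
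\[
\cJ f=0\quad\text{a.e.\ on }B.
\]
By Lemma \ref{lem:ground}(b), there is $A_0\subseteq A$ of positive measure such that those of these ground states that lie in $L^2(A_0)$ span a dense subspace of it. So $A_0$ and $B$ do not interact. Any such ground state has $Gf=0$, hence $\ip f{\cJ f}=\ip f{Kf}=\int bf^2>\|f\|_2^2/\beta$. So $A_0$ is supercritical.
\end{proof}

\begin{lemma}\label{lem:visible}
If two supercritical sets $A,B$ do not interact, then (U2) fails.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ground}(b) to $1_B\cJ1_B$. This gives a ground state $f$ and a set $B_0=\{f\neq0\}$. Let
\[
A'=\{x:J(x-\cdot)=0\text{ a.e.\ on }B_0\}.
\]
This set contains $A$ up to a null set, so it is supercritical. Also $|A'\cap B_0|=0$, because $\cJ f$ vanishes on $A'$ and is non-zero a.e.\ on $B_0$. Apply Lemma \ref{lem:ground}(b) to $1_{A'}\cJ1_{A'}$. We obtain $A_0\subseteq A'$, with $0<|A_0|<1$, which interacts neither with $A'\setminus A_0$ nor with $B_0$.

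The set $A_0$ must interact with its complement. Otherwise
\[
\int|J(y)|\,|(A_0+y)\setminus A_0|\,\dd y=0.
\]
The translations preserving $A_0$ up to null sets would then form a subgroup with non-empty interior, hence all of $\bT^d$. This contradicts $0<|A_0|<1$.

So there is $u\notin A'$ for which $J(u-\cdot)$ is non-zero in $L^2(A_0)$. By the definition of $A'$, it is also non-zero in $L^2(B_0)$. By the spanning property in Lemma \ref{lem:ground}(b), there are ground states $f_1\in L^2(A_0)$ and $f_2\in L^2(B_0)$ with $\cJ f_i(u)\neq0$, whose potentials satisfy $\essinf b_i>1/\beta$. The weights $\omega_1=1_{A_0}/b_1$ and $\omega_2=1_{B_0}/b_2$ are critical, with $\|\omega_i\|_\infty<\beta$ and $V(\omega_i)=\bR\cJ f_i$.

It remains to separate them. Take compact sets $C_1\subseteq A_0$ and $C_2\subseteq B_0$ consisting of Lebesgue density points of $A_0$ and $B_0$. They are disjoint. The continuous function $y\mapsto|A_0\cap(B_0+y)|$ is positive on $C_1-C_2$, and its integral against $|J|$ is zero. Hence $J=0$ near $C_1-C_2$.

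As $C_1,C_2$ exhaust $A_0,B_0$ in measure, $K_{\omega_i1_{C_i}}\to K_{\omega_i}$ in norm. So the critical weights $\omega_i'=\omega_i1_{C_i}/\lambda(\omega_i1_{C_i})$ tend to $\omega_i$, and eventually $\|\omega_i'\|_\infty<\beta$. By Lemma \ref{lem:basic}(c), eventually there are $v_i\in V(\omega_i')$ with $v_i(u)\neq0$. For small $\varepsilon$, the weights $w_i=\omega_i'\tau(\varepsilon v_i)$ are separated and have norm less than $\beta$. By Lemma \ref{lem:certificate}, $\varepsilon v_i\in\cH_2(w_i)$. This violates (U2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Ising}]
Lemma \ref{lem:unique} gives (ii)$\Rightarrow$(iii). Under (iii), (U1) is clear. In (U2), the fields $h_1+h_2$ and $h_1-h_2$ agree up to sign by \eqref{eq:split}, so one $h_i$ is zero. Thus (iii)$\Rightarrow$(iv). Lemmas \ref{lem:loop} to \ref{lem:visible} give (iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is immediate.

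Finally, assume (i). Then (ii), and hence (iv), holds for every $\beta'<\beta$. Statement (iv) for $\beta$ involves only weights of norm less than $\beta$, so it holds as well.
\end{proof}

\subsection{Larger classes, proof of Proposition \ref{prop:Potts}}

Let $r\geq3$. For a critical weight $\omega$, let $t_r(\omega)$ be the supremum of all $t$ such that $\int\omega S(\eq+g)\geq t\ip{\omega g}{\cJ(\omega g)}$ on $\cB_r$. It is positive by \eqref{eq:EW}, and $P_r(t\omega)=0$ exactly for $0\leq t\leq t_r(\omega)$. If $\Jm>0$, the constant $\omega=1/\Jm$ is critical and $t_r(\omega)\omega=\beta_c(r,J)$. The next lemma is the analogue of criteria in \cite{CP10,CGPS20}.

\begin{lemma}\label{lem:cubic}
Let $\omega$ be critical. Then $t_r(\omega)\leq r/2$. The inequality is strict if $\int\omega v^3\neq0$ for some $v\in V(\omega)$. Whenever it is strict, $\cH_r(t_r(\omega)\omega)$ contains both $0$ and a non-zero field.
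\end{lemma}

\begin{proof}
For $0\neq v\in V(\omega)$ and $g=\varepsilon v(e_1-\eq)$, Taylor expansion gives
\[
\int\omega S(\eq+g)=\frac r2\ip{\omega g}{\cJ(\omega g)}-\frac{(r-1)(r-2)}6\,\varepsilon^3\int\omega v^3+O(\varepsilon^4).
\]
The first term is a positive multiple of $\varepsilon^2$, and $\varepsilon$ can have either sign. This proves the first two assertions.

Let $w=t_r(\omega)\omega$, so that $0\in\cH_r(w)$. For $t>1$ there is $0\neq h_t\in\cH_r(tw)$. If $\cH_r(w)=\{0\}$, then $h_t\to0$ as $t\downarrow1$, by Lemma \ref{lem:basic}(b). We have
\[
h_t=2t\,\cJ\big(w(\nabla L(h_t)-\eq)\big),\qquad\nabla L(h_t)-\eq=h_t/r+O(|h_t|^2).
\]
By equicontinuity, $h_t/\|h_t\|_\infty$ has a non-zero limit point $h$, and $h=\frac2r\cJ(wh)$. Thus $t_r(\omega)=\lambda(w)\geq r/2$.
\end{proof}

\begin{lemma}\label{lem:skew}
Let $\Jm>0$. Arbitrarily close to the constant $1/\Jm$ in $L^\infty$, there are critical weights $\omega$ with $\int\omega v^3\neq0$ for some $v\in V(\omega)$.
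\end{lemma}

\begin{proof}
By scaling, let $\Jm=1$. If $\hat J(0)=1$, take $\omega=v=1$. Otherwise choose $k\neq0$ of maximal Euclidean length in the finite set $\{\hat J=1\}$. Write $x=2\pi k\cdot u$ and $j_l=\hat J(lk)$, so that $j_3<1$. For small $\eta>0$ put
\[
f=\cos x+\eta\cos3x,\qquad v=\cJ f=\cos x+\eta j_3\cos3x .
\]
Since $\cos3x=c\cos x$ with $c=2\cos2x-1$, we have $f=\omega_\eta v$, where
\[
\omega_\eta=\frac{1+\eta c}{1+\eta j_3c}=1+\eta(1-j_3)c+O(\eta^2).
\]
In particular $v\in V(\omega_\eta)$.

To first order in $\eta$, the eigenvalue $1$ of $\cJ$ splits according to the compression of $(1-j_3)c$ to its eigenspace. By the choice of $k$, the only two points of $\{\hat J=1\}$ that differ by $2k$ are $k$ and $-k$. So the compression of $c$ equals $0$ on $\cos x$, $-2$ on $\sin x$, and $-1$ on their orthogonal complement. For small $\eta>0$, all eigenvalues of $K_{\omega_\eta}$ but one are therefore less than $1$. Hence $f$ is a ground state of $\cJ$ with potential $1/\omega_\eta$, in the sense of Appendix \ref{app:ground}.

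Suppose that the lemma fails. Then the cubic form $\mathcal C(f')=\int f'(\cJ f')^2$ on $L^2$ vanishes at all ground states whose potential is near $1$. Since $f\neq0$ a.e., the tangent vectors in Lemma \ref{lem:ground}(a) are dense in $f^\perp$. The form also vanishes on $\bR f$. So its gradient at $f$ is zero:
\[
v^2+2\cJ(fv)=0 .
\]
The coefficient of $\cos2x$ in this identity is
\[
\tfrac12+j_2+\eta\big(j_3+j_2(1+j_3)\big)=0 .
\]
This holds for all small $\eta>0$. Hence $j_2=-\frac12$ and $j_3=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Potts}]
(a) Let $\alpha=\nabla L(h)=\eq+g$ and $\alpha'=\eq+(w/\beta)g$. By convexity, $\beta S(\alpha')\leq wS(\alpha)$. Therefore $F_\beta(\alpha')\leq F_w(\alpha)\leq0=\min F_\beta$. So $\alpha'$ minimizes $F_\beta$, and its field is $h$. Lemma \ref{lem:basic}(a) gives $\alpha'=\alpha$ a.e. Thus $w=\beta$ a.e.\ on $\{g\neq0\}=\{h\neq0\}$.

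(b) Here $\Jm>0$, as $\beta_c(r,J)$ is finite. If $\beta_c(r,J)<r/(2\Jm)$, the constant weight $\beta_c(r,J)$ has the required property by Lemma \ref{lem:cubic}. Otherwise $\beta>r/(2\Jm)$. Take $\omega$ from Lemma \ref{lem:skew} with $\essinf\omega>0$ and $\frac r2\|\omega\|_\infty<\beta$. By Lemma \ref{lem:cubic}, $w=t_r(\omega)\omega$ has the required property.
\end{proof}

\subsection{Values of the thresholds, proof of Proposition \ref{prop:values}}\label{sec:values}

(a) The lower bound follows from \eqref{eq:EW} and $\ip g{\cJ g}\leq\Jm\|g\|_2^2$. If $\hat J(0)=\Jm$, the constant profile $p^*$ shows that it is sharp. The upper bound is in Lemma \ref{lem:cubic}.

For monotonicity, put $b=\beta_c(r+1,J)$. If $b=(r+1)/(2\Jm)$, the upper bound gives $\beta_c(r,J)<b$. Otherwise Lemma \ref{lem:cubic} provides $\alpha=\eq+g\in\cB_{r+1}$ with $\int S(\alpha)=b\ip g{\cJ g}>0$. Relabel the colours so that $y=g[r+1]$ is not a.e.\ zero, and let $\kappa=1-r^{-2}$. Define $\alpha'=\eq+g'$ and $\alpha''=\eq+g''$ in $\cB_r$ by
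\[
g'[a]=g[a]+\frac yr,\qquad g''=\kappa y\Big(1,-\frac1{r-1},\dots,-\frac1{r-1}\Big).
\]
Then $\ip{g'}{\cJ g'}=\ip g{\cJ g}-\frac{r+1}r\ip y{\cJ y}$ and $\ip{g''}{\cJ g''}=\kappa\frac{r+1}r\ip y{\cJ y}$.

Let $H(\cdot\,|\,\cdot)$ be the relative entropy of Bernoulli laws, $z=\frac1{r+1}+y$ and $z'=\frac1r+\kappa y$. The chain rule and convexity give $S(\alpha)\geq S(\alpha')+H(z\,|\,\frac1{r+1})$. Moreover,
\[
S(\alpha'')=H(z'\,|\,\tfrac1r)<\kappa H(z\,|\,\tfrac1{r+1})\qquad\text{for }y\neq0.
\]
Indeed, both sides and their first derivatives vanish at $y=0$. Since $1-z'=\kappa(1-z)$, their second derivatives are $\kappa/(z'(1-z))<\kappa/(z(1-z))$. Altogether,
\[
b\ip g{\cJ g}>\int S(\alpha')+\kappa^{-1}\int S(\alpha'')\geq\beta_c(r,J)\ip g{\cJ g}.
\]

(b) On the orthogonal complement of $\sqrt w$, the Rayleigh quotient of $K_w$ is at most $\|w\|_\infty\sup_{k\neq0}\hat J(k)$. This bounds the second eigenvalue. If $\Jm>0$ is attained at some $k\neq0$, it is also attained at $-k$, so the constant $1/\Jm$ is degenerate.

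(c) If $J>0$ a.e., the largest eigenvalue of $K_w$ is simple for every $w\neq0$, by the Perron-Frobenius theorem.

Now let $J(0)>0>J(z)$, with $z\in\bR^d$. Take a ball $B$ with $J>0$ on $B-B$ and $J<0$ on $z+B-B$. For $\theta,t\in[0,1]$ define $U:L^2(B)^2\to L^2(\bT^d)$ by
\[
U(\varphi_1,\varphi_2)=\sqrt{1-t}\,\varphi_1+\sqrt t\,\varphi_2(\cdot-\theta z).
\]
Then $UU^*$ is multiplication by $w=(1-t)1_B+t1_{B+\theta z}$. So $U^*\cJ U$ has the same non-zero eigenvalues as $K_w$, with multiplicities. It is norm continuous in $(\theta,t)$, and its largest eigenvalue is positive.

If $\bIs(J)=\infty$, this eigenvalue is always simple, and it has a unit eigenvector that is continuous on the square. Let $\varphi>0$ be the Perron vector of $1_B\cJ1_B$. We can take the eigenvector to be $(\varphi,0)$ on the side $t=0$. On the side $t=1$ it is $(0,\pm\varphi)$, with a fixed sign. Along $\theta=0$ its two components have the same sign, by Perron-Frobenius. Along $\theta=1$ they have opposite signs, by the same theorem after changing the sign of $\varphi_2$. This is a contradiction.

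(d) The cases $a\leq0$ and $a\geq1$ follow from (b), and $0<a\leq\frac12$ follows from (c). Let $\frac12<a<1$ and $x=2\pi u^{(1)}$. By scaling, $1/\bIs(J)$ is the supremum of $\lambda(\rho)$ over those $0\leq\rho\leq1$ for which it is a positive multiple eigenvalue. The non-zero eigenvalues of $K_\rho$ are those of the matrix
\[
M=\int\rho\,\Phi\Phi^T,\qquad\Phi=(1,\sqrt{2a}\cos x,\sqrt{2a}\sin x)^T.
\]
If $\lambda(\rho)$ is multiple, it has an eigenvector with first coordinate zero. After translating $\rho$, this vector is $(0,0,1)$. With $c=\int\rho=M_{11}$ we get
\[
c\leq\lambda(\rho)=2a\int\rho\sin^2x\leq a\Big(c+\frac{\sin\pi c}\pi\Big)=:\chi(c).
\]
In the last step, the integral at given mass $c$ is largest for the indicator $\rho_c$ of the set where $u^{(1)}$ is within $c/4$ of $\pm\frac14$. The inequality $c\leq\chi(c)$ means $c\leq c_a$. As $\chi$ is increasing, $\lambda(\rho)\leq\chi(c_a)=c_a$. For $\rho=\rho_{c_a}$ we have $M=\mathrm{diag}(c_a,(2a-1)c_a,c_a)$, so the bound is attained. \qed

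\subsection{The threshold itself, proof of Theorem \ref{thm:endpoint}}

(a) For a class of size $r'\neq r$ and any $w\leq\beta$, the function $L\circ h$ is the same for all $h\in\cH_{r'}(w)$. This follows from Propositions \ref{prop:values}(a), \ref{prop:Ising} and \ref{prop:Potts}(a). Under \eqref{eq:disorder}, $W_r\to1$ along every sequence. So the kernels \eqref{eq:kernel} converge as required. If $\cH_r(\beta)=\{0\}$, then \eqref{eq:disorder} follows from Propositions \ref{prop:Potts}(a) and \ref{prop:LDP}, applied along convergent subsequences of volumes.

Conversely, suppose that the model is sequentially Gibbs and that \eqref{eq:disorder} fails. Along a subsequence, $\Lambda_n\Rightarrow\rho$ and the law of $h_{\Lambda_n}$ has a limit whose support contains some $h\in\cH_r(\beta\rho)$ with $h(u)\neq0$ at some point $u$. Let $x_n/n\to u$. Removing $x_n$ from $\Lambda_n$ changes the field by $O(n^{-d})$, and changes the law of the other spins by a density bounded above and below. So we may assume $x_n\notin\Lambda_n$, and
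\begin{equation}\label{eq:Wlarge}
\liminf W_r(x_n/n,\Lambda_n)>1 .
\end{equation}
Give the remaining sites to a second class, of size $r'$. The value $\ell=L(h'(u))$ is the same for all $h'\in\cH_{r'}(\beta(1-\rho))$. For $r'\neq r$ this was noted above. For $r'=r$, Proposition \ref{prop:Potts}(a) gives first $\rho=1$ a.e.\ near $u$, and then $h'(u)=0$.

Take $\Gamma$ from \eqref{eq:Gamma} and put $\rho_t=(1-2t)\rho+t$ for small $t>0$. The weight $\beta\rho_t$ is interior, so $\Gamma(u,\beta\rho_t)=-L(h_t'(u))$ with $h'_t\in\cH_{r'}(\beta(1-\rho_t))$. Continuity of $\Gamma$ and Lemma \ref{lem:basic}(b) give $\Gamma(u,\beta\rho)=-\ell$. Since $\log W_{r'}\to\ell$, it follows that $W_r(x_n/n,\Lambda_n)\to1$. This contradicts \eqref{eq:Wlarge}.

\smallskip
(b) Write $\Delta=\Delta_n^d$ and assume \eqref{eq:disorder} for $\Delta$. The only minimizer with zero field is $\eq$, so $\pi_n\to\eq$ in probability under $\mu_{\Delta,r}$. Lemma \ref{lem:Laplace} then shows that $Z_r(\Delta)$ is bounded. Hence $\bE[e^{E_\Delta};\|h_\Delta\|_\infty\geq\varepsilon]\to0$ for every $\varepsilon>0$.

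Let $\Lambda=\Lambda_n$ be arbitrary. Under $\bP$, $E_{\Lambda^c}$ has bounded second moment and $\|h_{\Lambda^c}\|_\infty\to0$ in probability. So for some $C$ the event $\{\|h_{\Lambda^c}\|_\infty\leq\varepsilon,\ |E_{\Lambda^c}|\leq C\}$ has probability at least $\frac12$ for large $n$. This event is invariant under permutations of the colours. Conditionally on it and on the spins in $\Lambda$, the interaction between $\Lambda$ and $\Lambda^c$ therefore has mean zero. Jensen's inequality gives
\[
\bE[e^{E_\Lambda};\|h_\Lambda\|_\infty\geq2\varepsilon]\leq2e^C\,\bE[e^{E_\Delta};\|h_\Delta\|_\infty\geq\varepsilon]\to0 .
\]
It also gives $Z_r(\Lambda)\geq e^{-\beta|J(0)|}$. This proves \eqref{eq:disorder}.

\smallskip
(c) Here $\beta\hat J(0)=\beta_c(r)<r/2$, so (b) applies. A minimizer of $F_\beta$ is continuous and must give equality in \eqref{eq:EW} everywhere. The minimizers are therefore the constant profiles $\eq$ and the permutations of $p^*$.

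Let $g=p^*-\eq$. Then $S(p^*)=\beta\hat J(0)|g|^2$, and $\log p^*[a]-2\beta\hat J(0)g[a]$ does not depend on $a$. Use the notation of Appendix \ref{app:Laplace} with $p=p^*$, and put $X=|g|^2+2g\cdot n^{-d}\sum_x\zeta_x$. Then
\[
\frac{\dd\bP}{\dd\bP_p}=e^{-\beta n^d\hat J(0)X},\qquad E_\Delta=\beta X\sum_xJ(x/n)+E^p .
\]
For a neighbourhood $\cU$ of $p^*$ this gives
\[
\bE[e^{E_\Delta};\pi_n\in\cU]=\bE_p[e^{\beta R_nX+E^p};\pi_n\in\cU].
\]
If $\cU$ is small, then $|g|^2/2\leq X\leq2|g|^2$ on it. By Lemma \ref{lem:Laplace}, the expectation tends to zero if and only if $R_n\to-\infty$. By the same lemma, the contribution of a small neighbourhood of $\eq$ is bounded above and below. By Proposition \ref{prop:LDP} and colour symmetry, \eqref{eq:disorder} holds for $\Delta$ exactly when $R_n\to-\infty$. \qed

\appendix

\section{Generic ground states}\label{app:ground}

Let $A\subseteq\bT^d$ be measurable and let $K$ be compact and self-adjoint on the real space $L^2(A)$. We call $f\neq0$ a \emph{ground state} of $K$ with \emph{potential} $b\in L^\infty(A)$ if
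\[
\essinf b>0,\qquad b-K\geq0,\qquad\ker(b-K)=\bR f.
\]
By Weyl's theorem, $0$ is then isolated in the spectrum of $M=b-K$, so $M$ has a bounded inverse on $f^\perp$. For $K=1_A\cJ1_A$, the definition says that $\omega=1_A/b$ is critical, $V(\omega)=\bR\cJ f$ and $f=\omega\cJ f$. We use the perturbation theory of isolated eigenvalues \cite[Chapter VII]{Ka95}. Generic simplicity of eigenvalues is classical, cf.\ \cite{Uh76}.

\begin{lemma}\label{lem:ground}
\begin{enumerate}[(a)]
\item Let $f$ be a ground state with potential $b$, and let $\phi\in L^\infty(A)$ satisfy $\int\phi f^2=0$. For small $t$ there are ground states $f_t=f-tM^{-1}(\phi f)+o(t)$ with potentials $b+t\phi-c_t$, where the constants $c_t$ are $o(t)$.
\item Let $\sup\spec K>1/\beta$, and let $\cG$ be the set of ground states that have a potential with $\essinf b>1/\beta$. There is $f\in\cG$ such that, with $A_0=\{f\neq0\}$, the space $L^2(A_0)$ is invariant under $K$ and is the closed span of $\cG\cap L^2(A_0)$.
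\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c_t$ be the lowest eigenvalue of $M+t\phi$ and $f_t$ its eigenvector. The statement is the first-order formula for a simple isolated eigenvalue.

(b) Let $2\delta=\sup\spec K-1/\beta$. For $\|\psi\|_\infty<\delta$ put $b_\psi=\psi+\sup\spec(K-\psi)$. Then $\essinf b_\psi>1/\beta$ and $b_\psi-K\geq0$, and $0$ is an isolated eigenvalue of finite multiplicity.

Take $\psi$ for which this multiplicity is minimal. The eigenvalue then does not split under any small perturbation $t\phi$. So every bounded $\phi$ compresses to a multiple of the identity on the eigenspace. Two orthonormal eigenvectors would satisfy $f_1f_2=0$ and $f_1^2=f_2^2$, which is impossible. Hence the open set $\mathcal O\subseteq L^\infty(A)$ of those $\psi$ for which the eigenvalue is simple is non-empty.

On $\mathcal O$ the normalized ground state $f_\psi$ is continuous up to sign. Therefore $|\{f_\psi\neq0\}\setminus\{f_{\psi'}\neq0\}|\to0$ as $\psi'\to\psi$. In particular, $\psi\mapsto|\{f_\psi\neq0\}|$ is lower semicontinuous. By Baire's theorem it has a point of continuity $\psi$. Put $f=f_\psi$, $A_0=\{f\neq0\}$ and $M=b_\psi-K$. Then $|\{f_{\psi'}\neq0\}\setminus A_0|\to0$ as $\psi'\to\psi$. It follows that each derivative $-M^{-1}(\phi f)$ in (a) vanishes a.e.\ outside $A_0$.

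The functions $\phi f$ with $\int\phi f^2=0$ are dense in $X=L^2(A_0)\cap f^\perp$. So $M^{-1}X\subseteq X$. Since $M^{-1}$ is self-adjoint and bijective on $f^\perp$, we get $M^{-1}X=X$. Thus $M$, and with it $K$, preserves $L^2(A_0)$.

Every operator $b-K$ now commutes with $1_{A_0}$. So each ground state lies in $L^2(A_0)$ or in its orthogonal complement, and the $f_t$ of (a) lie in $\cG\cap L^2(A_0)$ for small $t$. Their closed span contains $f$ and $M^{-1}X=X$.
\end{proof}

\section{A bound of Laplace type}\label{app:Laplace}

Let $p$ be $\eq$ or $p^*$. In both cases the covariance matrix $\mathrm{diag}(p)-pp^T$ has norm $1/r$. For $p^*$, its non-zero eigenvalues are $1/r$ and $1/(r(r-1))$. Under $\bP_p$, let the spins on $\Delta_n^d$ be independent with law $p$. Put $\zeta_x=e_{\sigma(x)}-p$ and
\[
E^p=\frac\beta{n^d}\sum_{x,y}J\Big(\frac{x-y}n\Big)\zeta_x\cdot\zeta_y .
\]

\begin{lemma}\label{lem:Laplace}
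Let $2\beta\Jm<r$. For every sufficiently small weak neighbourhood $\cU$ of the constant profile $p$, the expectation $\bE_p[e^{E^p};\pi_n\in\cU]$ stays bounded away from $0$ and $\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The lower bound holds because $E^p$ has bounded second moment and $\bP_p(\pi_n\in\cU)\to1$.

For the upper bound, choose $\theta>1$ and $c$ with $\theta\beta\Jm<c<r/2$, and let $\theta'$ be conjugate to $\theta$. Write $J=J_1+J_2$, where $J_1$ is a Fej\'er mean of $J$. Then $\hat J_1\leq\Jm$, and $\eta=\beta\|J_2\|_\infty$ is as small as we wish. Split $E^p=E_1+E_2$ accordingly.

Each colour contributes to $E_2$ a quadratic form $Q$ in independent centred variables bounded by $1$. Its matrix has Hilbert-Schmidt norm at most $\eta$, and $|\bE_pQ|\leq\eta$. The Hanson-Wright inequality \cite{RV13} gives, with an absolute constant $c_0>0$,
\[
\bP_p(|Q-\bE_pQ|>t)\leq2\exp\big(-c_0\min\{t^2/\eta^2,t/\eta\}\big).
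\]
So $\bE_pe^{\theta'E_2}$ is bounded if $\eta$ is small.

Let $\Phi$ list a real orthonormal basis of the trigonometric polynomials up to the degree of $J_1$. For large $n$ it is also orthonormal on the grid. Put $Y=n^{-d}\sum_x\Phi(x/n)\otimes\zeta_x$. Then $E_1\leq\beta\Jm n^d|Y|^2$. For a unit vector $y$, the variable $n^dy\cdot Y$ is a sum of independent, centred, uniformly bounded terms with total variance at most $n^d/r$. Bernstein's inequality, applied to a fine finite net of unit vectors, gives $C,\delta>0$ with
\[
\bP_p(|Y|\geq t)\leq Ce^{-cn^dt^2}\qquad\text{for }0\leq t\leq\delta .
\]
Hence $\bE_p[e^{\theta E_1};|Y|\leq\delta]$ is bounded. If $\cU$ is small and $n$ is large, $\pi_n\in\cU$ implies $|Y|\leq\delta$. H\"older's inequality completes the proof.
\end{proof}

\end{document}
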